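# Transport slower than any power law in a spin chain with weak correlated disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Heisenberg chain in correlated Gaussian fields, where the average sample variance has been proposed as the single parameter governing ergodicity. This description is exact when all pairs of fields are equally correlated. We prove that it does not govern transport in general. Add to any field profile an arbitrarily weak Gaussian component whose spectral density diverges as a power at a nonzero wave number. Information then needs a time of order at least $\exp[(\ln x)^{1+\kappa}]$, with $\kappa>0$, to cross a distance $x$. The magnetization transferred in time $t$ is at most $t^{o(1)}$ in every state. The dynamical exponent is therefore infinite at every disorder strength. The proof requires no assumption on level statistics.

**Introduction:** Strong disorder is expected to prevent thermalization in interacting chains, a phenomenon known as many-body localization (MBL) [1]. For independent random fields, numerical work indicates diffusion at weak disorder [2]. At stronger disorder it indicates power-law subdiffusion, attributed to rare insulating regions [3]. In this picture the dynamical exponent $z$, defined by $t\sim x^z$, diverges only at the MBL transition.

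Samanta, Chakraborty and Sensarma [4] asked how correlations change the phase diagram. For equally correlated Gaussian fields, they found numerically that correlations favour ergodicity and that one parameter, the average sample variance $\eta^2$, determines the phase. Power-law correlations were studied numerically in Ref. [5]. A phenomenological renormalization group for spectra singular at zero wave number found the critical theory unchanged [6].

Rigorous results on slow dynamics in interacting chains at all energies have needed strong or singular disorder. MBL has been proved at strong disorder under an unproved assumption on level spacings [7–9], and unconditionally for very weak links [9]. Normal heat conduction has been excluded at strong disorder [10]. Sub-ballistic light cones are known for weak links and for heavy-tailed fields [11]. None of these results covers weak Gaussian fields.

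In this Letter, we first explain why the scaling of Ref. [4] is exact for the ensemble used there. We then prove that an arbitrarily small change of the covariance makes $z$ infinite, anywhere in that phase diagram.

The argument uses rare regions, as in Refs. [3,10]. That long-range correlations enhance such regions is known from other models [12]. Here they make a large oscillating field cheap, and this field suppresses hopping enough for weak noise to localize. Our perturbation theory borrows its diagrams, the notion of crowding and the joint estimate of denominators from Refs. [7,10]. Their theorems do not apply to our setting, so we give a full proof. It is short because it uses a large fixed ratio of scales and a combinatorial rank bound.

**The model:** We consider spins $1/2$ on a finite open chain,
$$H=\sum_i \mathbf S_i\cdot\mathbf S_{i+1}-\sum_i h_iS^z_i,\qquad h_i=h_i^0+g_i. \tag{1}$$
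The background $h^0$ is arbitrary, either fixed or random and independent of $g$. The sequence $g$ is centred, stationary and Gaussian, with covariance $C(r)=\int_{-\pi}^{\pi}\hat C(q)e^{\mathrm iqr}dq/2\pi$. We assume
$$\hat C(q)\ge c_0|q-q_0|^{\gamma-1}\qquad(0\le q\le\pi) \tag{2}$$
for some $c_0>0$, $0<q_0\le\pi$ and $0<\gamma<1$.

An example, for any $\epsilon>0$, is
$$C(r)=\epsilon^2\cos(q_0r)\,(1+|r|)^{-\gamma}. \tag{3}$$
To check this, note that $(1+|r|)^{-\gamma}$ has the positive Fourier transform
$$\frac1{\Gamma(\gamma)}\int_0^\infty s^{\gamma-1}e^{-s}\frac{\sinh s}{\cosh s-\cos q}\,ds .$$
For $|q|\le\pi$, the range $|q|/2<s<|q|$ contributes at least a constant times $|q|^{\gamma-1}$.

**The one-parameter description:** Reference [4] takes the covariance $h^2[(1-\alpha)\delta_{ij}+\alpha]$, for which $\eta=h\sqrt{1-\alpha}$ in long chains. These fields have the law of $h\sqrt\alpha\,Z+\eta\,\xi_i$, where $Z$ and the $\xi_i$ are independent standard Gaussians. The first term couples to the conserved magnetization.

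In each magnetization sector, the eigenvectors and level spacings thus have exactly the law they have for independent fields of strength $\eta$. This elementary observation gives the data collapse at every size. It also gives the boundary $\alpha_c=1-(h_c/h)^2$ for any diagnostic built from these quantities, where $h_c$ is the threshold at $\alpha=0$.

**Slow transport at every disorder strength:** Let $O(t)=e^{\mathrm iHt}Oe^{-\mathrm iHt}$ and $M=\sum_{i>0}S_i^z$. Our main result is the following.

**Theorem.** *Assume (2). There are $\kappa>0$, depending only on $\gamma$, and $x_0$, depending only on $c_0,q_0,\gamma$, with the following property. Put $\tau(x)=\exp[(\ln x)^{1+\kappa}]$. For each integer $x\ge x_0$, with probability at least $1-e^{-\sqrt x}$,*
$$\|[O_1(t),O_2]\|\le\|O_1\|\|O_2\|\frac{|t|}{\tau(x)},\qquad \|M(t)-M\|\le x+\frac{|t|}{\tau(x)}. \tag{4}$$
*These bounds hold for all $t$, all chains containing $[0,x]$, all $O_1$ supported on $i\le0$ and all $O_2$ supported on $i\ge x$.*

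These are operator bounds, so they apply to every initial state. By the Borel–Cantelli lemma they hold almost surely for all large $x$. Choosing $\tau(x)\approx t$ shows that the transferred magnetization is at most $t^{o(1)}$.

The theorem also controls the infinite-temperature correlation $\mathcal C_x(t)=\langle S_0^z(t)S_x^z\rangle$. Taking $O_2$ to be the spin flip at $x$ gives $\mathbb E|\mathcal C_x(t)|\le t/\tau(|x|)+e^{-\sqrt{|x|}}$ for $|x|\ge x_0$, with negative $x$ covered by reflection. Use this where $\tau(|x|)\ge t^2$, so that $t/\tau\le\tau^{-1/2}$, and use $|\mathcal C_x|\le1$ elsewhere. For every $p\ge0$ and large $t$, uniformly in the chain,
$$\sum_x|x|^p\,\mathbb E|\mathcal C_x(t)|\le\exp\!\big[K_p(\ln t)^{1/(1+\kappa)}\big]=t^{o(1)}. \tag{5}$$
The spin diffusion constant vanishes and $z=\infty$.

Now let $h^0$ be the ensemble of Ref. [4] at any $(h,\alpha)$, and let $g$ be given by (3). The average sample variance changes by at most $\epsilon^2$, yet (4) and (5) hold. For $\alpha=1$ we even have $\eta\le\epsilon$. Hence no threshold $\eta_c>0$ guarantees power-law transport for correlated Gaussian disorder.

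**Barriers:** Call an interval $\Lambda$ of $\ell$ sites a *barrier* if there is a magnetization-conserving unitary $U$ on $\Lambda$ such that, whatever the fields outside $\Lambda$,
$$UHU^\dagger=H_-+H_++E, \tag{6}$$
with the following properties.

- The Hermitian operators $H_\pm$ commute with each other and with $Q$, the magnetization to the right of the midpoint of $\Lambda$.
- $H_-$ acts trivially to the right of $\Lambda$, and $H_+$ acts trivially to its left.
- $E$ is supported on $\Lambda$ and its two neighbouring sites, and $\|E\|\le e^{-\ell}$.

Suppose that $[1,x-1]$ contains a barrier. Then $U$ commutes with $O_1$, $O_2$ and $M$. Dropping $E$ changes the evolved $O_1$ by at most $2|t|e^{-\ell}\|O_1\|$. What remains evolves under $H_-$ alone and commutes with $O_2$. Also, $\|M-U^\dagger QU\|=\|M-Q\|\le x/2$ and $\|[H,U^\dagger QU]\|=\|[E,Q]\|\le2\ell e^{-\ell}$. Therefore
$$\|[O_1(t),O_2]\|\le4|t|e^{-\ell}\|O_1\|\|O_2\|,\qquad\|M(t)-M\|\le x+2\ell|t|e^{-\ell}. \tag{7}$$

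The appendices prove that a large field gradient and weak noise together produce a barrier.

**Proposition.** *Let $0<a\le1$ and $\sigma>0$. There are $c=c(a)>0$ and $\ell_0=\ell_0(a,\sigma)$ such that the following holds for $\ell\ge\ell_0$. Let $h_i=b_i+\sigma\xi_i$ on $\Lambda$, with independent standard Gaussians $\xi_i$ and any fixed $b$ satisfying $|b_{i+1}-b_i|\ge\ell^a$ on every bond. Then $\Lambda$ is a barrier with probability at least $\exp(-\ell^{1-c})$.*

**Abundance of barriers:** We now prove the theorem. Set $a=(1-\gamma)/15$ and $\Omega=\ell^a$, and write $\nabla v_i=v_{i+1}-v_i$. Constants $K$ depend only on $c_0,q_0,\gamma$.

(i) *Independent oscillating modes.* Place $N=\lfloor x/3\ell\rfloor$ disjoint blocks of $3\ell$ sites in $[1,x]$. On block $j$, with $i$ measured from its left end, define
$$v^{(j)}_i=\Omega^7\chi_i\cos(q_0i+\varphi).$$
Here $\chi=1$ on the middle third $\Lambda_j$ and falls linearly to zero at the ends of the block. On $\Lambda_j$ we have $|\nabla v_i^{(j)}|=2\Omega^7\sin(q_0/2)\,|\sin(q_0i+q_0/2+\varphi)|$. Averaging over $\varphi$ shows that we can fix it so that
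$$\sum_{\text{bonds of }\Lambda_j}|\nabla v^{(j)}_i|^{-1/2}\le K\ell\,\Omega^{-7/2}. \tag{8}$$

Any combination $f=\sum_j c_jv^{(j)}$ with $\sum_j c_j^2=1$ has the form $f_i=\Omega^7\,\mathrm{Re}(e^{\mathrm iq_0i}\psi_i)$, where $\|\psi\|_2^2\le3\ell$ and $\|\nabla\psi\|_2^2\le K/\ell$. Since $\hat C$ is even, (2) gives $1/\hat C(q)\le K|e^{\mathrm iq}-e^{\pm\mathrm iq_0}|^{1-\gamma}$ for both signs. Hölder's inequality yields
$$\int\frac{|\hat f|^2}{\hat C}\frac{dq}{2\pi}\le K\Omega^{14}\|\psi\|_2^{1+\gamma}\|\nabla\psi\|_2^{1-\gamma}\le K\ell^{1-a}=:\beta .$$

By Cauchy–Schwarz, $\sum_j(v^{(j)}\!\cdot y)^2\le\beta\,\mathrm{Var}(g\cdot y)$ for every finitely supported $y$. Equation (2) also gives $\mathrm{Var}(g\cdot y)\ge2\sigma^2\|y\|_2^2$ with $2\sigma^2=c_0\pi^{\gamma-1}$. Averaging these two inequalities shows that on $[1,x]$ the fields have the law of
$$h'+\sigma\xi+\sum_j\zeta_jv^{(j)} .$$
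Here $h'$, the standard Gaussians $\xi_i$ and the centred Gaussians $\zeta_j$ of variance $1/(2\beta)$ are all independent. We condition on $h'$, which makes the blocks independent.

(ii) *Removing weak bonds.* Fix a block and put $b^0=h'+\zeta v$ on its middle third. Call a bond weak if $|\nabla b^0_i|<3\Omega$. For $\zeta$ uniform in $[1,2]$, this has probability at most $(6\Omega/|\nabla v_i|)^{1/2}$. By (8) and Markov's inequality, at least half of the values $\zeta\in[1,2]$ leave at most $K\ell\,\Omega^{-3}$ weak bonds. These values have Gaussian probability at least $e^{-5\beta}$ for large $\ell$.

For such a value, define $u$ from left to right, starting from zero. Set $u_{i+1}=2\Omega$ if $|\nabla b_i^0-u_i|<\Omega$, and $u_{i+1}=0$ otherwise. Every gradient of $b^0+u$ then has modulus at least $\Omega$. Moreover $u_{i+1}\ne0$ only at weak bonds, so $\|u\|_2^2\le K\ell^{1-a}$.

The proposition applies to $b^0+u+\sigma\xi$. The likelihood ratio of this Gaussian vector relative to $b^0+\sigma\xi$ has second moment $\exp(\|u\|_2^2/\sigma^2)$. By Cauchy–Schwarz, $b^0+\sigma\xi$ gives a barrier with probability at least $\exp(-2\ell^{1-c}-K\ell^{1-a})$.

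(iii) *Counting.* Take $\kappa=\min(a,c)/3$. For large $\ell$ and every $h'$, each $\Lambda_j$ is independently a barrier with probability at least $\exp(-\ell^{1-2\kappa})$. Choose $\ell=\lceil2(\ln x)^{1+\kappa}\rceil$. Then $\ell^{1-2\kappa}=o(\ln x)$, so this probability exceeds $x^{-1/4}$. The chance of finding no barrier is at most $\exp(-Nx^{-1/4})\le e^{-\sqrt x}$. Finally $4\ell e^{-\ell}\le1/\tau(x)$, so (7) implies (4). ∎

In summary, the sample variance is an exact scaling variable for equally correlated fields, but it does not control transport for general correlated disorder. An arbitrarily weak oscillating power-law correlation eliminates both diffusion and power-law subdiffusion. We do not prove MBL, and the theorem makes no statement about level statistics. Our exponent $\kappa$ is very small and $x_0$ is very large. The case $q_0=0$ is not covered, because slow modulations have small gradients.

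## Appendix A: The elimination step

In the appendices $\Lambda=[1,\ell]$, $\Omega=\ell^a$ and $\ell$ is large. Constants $K$ depend only on $a$ and $\sigma$. Let $D_0$ collect the fields and the $S^zS^z$ bonds inside $\Lambda$, and let $T_i=\frac12(S_i^+S_{i+1}^-+\text{h.c.})$. We transform
$$H_\Lambda=D_0+T,\qquad T=\sum_{i=2}^{\ell-2}T_i .$$
"Diagonal" refers to the $S^z$ basis.

*Interactions.* An interaction $F$ is a sum of terms $F_{X,w}$, each labelled by an interval $X$ containing its support and an integer weight $w\ge|X|$. The commutator of two overlapping terms gets the label $(X\cup X',w+w')$. Terms are holomorphic in the fields on a complex domain, and $\|F_{X,w}\|$ denotes the supremum of the norm over that domain. Define
$$\|F\|_\mu=\max_i\sum_{X\ni i,\,w}e^{\mu w}\|F_{X,w}\|,\qquad \|F\|^*_\mu=\max_i\sum_{X\ni i,\,w}e^{\mu(w+|X|)/2}\|F_{X,w}\| .$$

In either norm, $\|[A,F]\|_\mu\le\frac4{e\epsilon}\|A\|_{\mu+\epsilon}\|F\|_{\mu+\epsilon}$ for $\mu\ge0$ and $\epsilon>0$. Indeed, the site $i$ lies in one of the two intervals, summing over the other costs the length of the first, and $y\le e^{\epsilon y}/(e\epsilon)$. Iterating with $\epsilon=1/n$ gives the standard estimate (compare Ref. [13])
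$$\|\mathrm{ad}_A^nF\|_{\mu-1}\le n!\,(4\|A\|_\mu)^n\|F\|_\mu . \tag{A1}$$

Let $\Phi(y)=(e^y-1)/y$. If $\|A\|_\mu\le1/8$, then $e^{\mathrm{ad}_A}$ and $\Phi(\mathrm{ad}_A)$ at most double the norm when $\mu$ is lowered by one. If $[A,D]=-W$, then
$$e^A(D+V)e^{-A}=D+F,\qquad F=e^{\mathrm{ad}_A}V-\Phi(\mathrm{ad}_A)W . \tag{A2}$$

We label $T_i$ by $([i-1,i+2],4)$. Every term generated from $H_\Lambda$ below then conserves magnetization, commutes with $S^z$ at both ends of $X$, and depends only on the fields in $X$.

*Division.* Let $D=D_0+Y$, where $Y$ is diagonal, has weights below $L$, and satisfies $\|Y\|_\mu\le1$. Let $P=|s'\rangle\langle s|$ be a matrix unit labelled $(X,w)$ that does not flip the ends of $X$. Suppose its *flip vector* $\delta=s'-s\in\{0,\pm1\}^\Lambda$ is nonzero.

For $0\le m,n\le L$, let $X_{mn}\subset\Lambda$ be $X$ with $m$ sites added on the left and $n$ on the right. Let $D_{mn}$ contain the terms of $D$ whose intervals lie in $X_{mn}$. Then $[D_{mn},P]=\Delta_{mn}P$, where $\Delta_{mn}$ is a function of the added spins. We call its values *denominators*. Each has the form
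$$\Delta=-\delta\cdot h+j/2+\phi(h). \tag{A3}$$
Here $j$ is a fixed integer with $|j|<|X|$, and $\phi$ is a difference of two diagonal entries of the terms of $Y$ in $X_{mn}$ that meet a flipped site.

Omitting terms with an index $-1$, set
$$f_{mn}=\Delta_{mn}^{-1}-\Delta_{m-1,n}^{-1}-\Delta_{m,n-1}^{-1}+\Delta_{m-1,n-1}^{-1},\qquad \mathcal RP=\sum_{m,n}f_{mn}P .$$
The summands get the labels $(X_{mn},w+m+n)$. The sum telescopes, and $Y$ has range below $L$, so $[D,\mathcal RP]=P$. Extend $\mathcal R$ linearly. For real fields it maps Hermitian terms to anti-Hermitian ones.

Fix the added spins. Let $\theta$ be the minimum of $1$ and the moduli of the denominators in $f_{mn}$. Then
$$|f_{mn}|\le14\,e^{-\mu(m+n)}\theta^{-3}. \tag{A4}$$
To see this for $m,n\ge1$, write the denominators as $e_{00}$, $e_{10}=e_{00}+d_1$, $e_{01}=e_{00}+d_2$ and $e_{11}=e_{00}+d_1+d_2+d_3$. The terms of $Y$ contributing to $d_1,d_2,d_3$ contain a new end site and have lengths at least $m$, $n$ and $m+n$ respectively. Hence $|d_1|\le2e^{-\mu m}$, $|d_2|\le2e^{-\mu n}$ and $|d_3|\le2e^{-\mu(m+n)}$. Now use
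$$f_{mn}=\frac{d_1d_2}{e_{00}e_{10}e_{01}}+\frac{d_1(d_2+d_3)}{e_{10}e_{01}e_{11}}-\frac{d_3}{e_{01}e_{11}} .$$
If $m$ or $n$ vanishes, $f_{mn}$ is a single difference or a single inverse, and (A4) is immediate.

*The step from $L$ to $L'$.* Let $V$ have weights at least $L$. Let $\Pi$ keep the off-diagonal parts of terms with $w<2L'$. Define $W$ and $A$ by
$$W=\Pi\big[e^{\mathrm{ad}_A}V-(\Phi(\mathrm{ad}_A)-1)W\big],\qquad A=\mathcal RW . \tag{A5}$$
Since $\mathrm{ad}_A$ raises weights, this is a finite recursion. It gives $[A,D]=-W$ and $\Pi F=0$ in (A2).

We then replace each weight in $F$ by $\lfloor(w+|X|)/2\rfloor$. The relabelled interaction has $\|\cdot\|_\mu$ norm at most $\|F\|^*_\mu$. Its terms of weight below $L'$ are diagonal and are added to $Y$. The others form the new $V$.

*Diagrams.* Expand the terms of $V$ in matrix units, which we call *vertices*. Equation (A5) then writes $W$ and $A$ as sums of *diagrams*. A diagram is a labelled matrix unit with a coefficient, built from vertices by two operations:

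- multiplication of two diagrams whose matrix units do not commute;
- *division* of an off-diagonal diagram, which selects one $f_{mn}$ and one configuration of the added sites.

Unless a division is the last operation, it is followed by a multiplication. By induction on (A5), a diagram has no more divisions than vertices. Its flip vector is the sum of those of its vertices. Its weight is the sum of the vertex weights plus the number of added sites.

Let $\theta_v$ be the quantity $\theta$ for the division $v$. If $\|V\|_\mu\le1$, then (A4) bounds the coefficient of a diagram of weight $w$ by
$$e^{-\mu w}\prod_v14\,\theta_v^{-3}. \tag{A6}$$

Suppose $L'=RL$ with $R\ge2$. Then a diagram has at most $w/L$ vertices, fewer than $2R$ vertices, and weight $L\le w<4RL$. The number of diagrams of weight $w$ whose interval contains a given site is at most
$$(K_Rw)^{K_R}4^w, \tag{A7}$$
where $K_R$ depends only on $R$. The first factor counts the arrangements of operations and the labels. The second counts the matrix units and the added spins.

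## Appendix B: Products of small denominators

Call a diagram with label $(X,w)$ *crowded* if $|X|\le w-L$. Call a set of divisions *independent* if their flip vectors are linearly independent.

**Lemma.** *In a diagram that is not crowded, a set of divisions whose flip vectors span dimension $r$ has at most $12r$ elements.*

*Proof.* Call subdiagrams *separate* if none is part of another. Every subdiagram has weight at least $L$. If its interval were covered by those of subdiagrams separate from it, the whole diagram would be crowded. Two consequences follow.

(a) No site lies in three separate subdiagrams, since one of the three intervals would be covered by the other two.

(b) Among four separate subdiagrams, three cannot all meet the fourth. Otherwise the fourth, together with intervals reaching the two ends of the union, would cover one of the three.

For a division $v$, let $\Gamma_v$ be the subdiagram it produces, $\mathcal S_v$ its set of vertices and $\delta_v\ne0$ its flip vector. The sets $\mathcal S_v$ are distinct, and any two are nested or disjoint.

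We claim that four nested divisions cannot share a flip vector. Suppose that $\mathcal S_{v_1}\subset\dots\subset\mathcal S_{v_4}$ all have flip vector $\delta$. For $j=1,2,3$, let $\Gamma'_j$ be the diagram by which $\Gamma_{v_j}$ is next multiplied. Its vertices lie in $\mathcal S_{v_{j+1}}\setminus\mathcal S_{v_j}$. The two matrix units do not commute, so one of them flips a common site $i$.

If $\Gamma_j'$ flips $i$, so does one of its vertices. The flips in $\mathcal S_{v_{j+1}}\setminus\mathcal S_{v_j}$ sum to zero, so a second vertex of this set also flips $i$. These two vertices and $\Gamma_{v_j}$ contradict (a). Hence $\Gamma_{v_j}$ flips $i$, so $\delta_i\ne0$ and $i$ lies in $\Gamma_{v_1}$. Thus $\Gamma_1',\Gamma_2',\Gamma_3'$ all meet $\Gamma_{v_1}$, contradicting (b). This proves the claim.

Now take a set of divisions of rank $r$. Choose $r$ sites such that restriction to them is injective on the span of the flip vectors. Mark every vertex containing one of these sites. By (a), at most $2r$ vertices are marked.

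Each $\mathcal S_v$ in our set contains a marked vertex, and its marked vertices determine $\delta_v$. The marked parts of the $\mathcal S_v$ are nested or disjoint nonempty subsets of at most $2r$ elements, so at most $4r$ different ones occur. Divisions with the same marked part are nested and share a flip vector. By the claim, each marked part occurs at most three times. ∎

Suppose that $\prod_{v\in I}\theta_v\ge\vartheta$ for every independent set $I$ in a diagram that is not crowded. List all its divisions by increasing $\theta_v$, and keep each one that is independent of those already kept. By the lemma, the $j$th one kept is among the first $12(j-1)+1$. Its $\theta$ is therefore a lower bound for those in positions $12j-11,\dots,12j$. Since all $\theta_v\le1$,
$$\prod_v\theta_v\ge\vartheta^{12}. \tag{B1}$$
The exponent does not depend on $R$. This is what lets the iteration reach the length $\ell$.

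## Appendix C: Proof of the proposition

*Parameters.* Fix an integer $R\ge e^{40000/a}$. Then fix an integer $L_0\ge10^5R^2/a$ so large that (A7) is at most $5^w$ for all $w\ge L_0$. With $\lambda=\ln\ell$, put
$$L_k=R^kL_0,\qquad \nu_k=8+\frac{4\lambda}{L_k},\qquad \mu_0=\frac{a\lambda}{16}-2,\qquad \mu_{k+1}=\mu_k-36\nu_k-5 .$$
We stop at the first $k_*$ with $L_{k_*}\ge\ell$. The total decrease of $\mu$ is at most $293(1+\lambda/\ln R)+288\lambda/L_0$. For large $\ell$ and all $k\le k_*$, it follows that
$$\mu_k\ge a\lambda/32\ge48R^2\nu_0\ge48R^2\nu_k . \tag{C1}$$
Also put $\theta_0=\Omega^{-1/(8L_0)}$, $\rho_0=\theta_0/(4L_0)$ and $\rho_{k+1}=e^{-5R\nu_kL_k}$. These radii decrease with $k$.

*Induction hypothesis.* We construct sets $G_0\supset G_1\supset\cdots$ of real field configurations. Let $G_k^+$ be the complex neighbourhood of $G_k$ of radius $\rho_k$ in the maximum norm. On $G_k^+$, the operator $H_\Lambda$ will be conjugate to $D_0+Y+V$, by a transformation that is unitary for real fields, with the following properties.

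- $Y$ is diagonal with weights below $L_k$, and $V$ has weights at least $L_k$.
- Both have $\|\cdot\|_{\mu_k}$ norm at most one.
- For $h\in G_k$ and $z\in G_k^+$,
$$\|Y_{X,w}(z)-Y_{X,w}(h)\|\le\epsilon_{X,w}|z-h|_\infty,\qquad \varepsilon:=\max_i\sum_{X\ni i,\,w}\epsilon_{X,w}=o(1), \tag{C2}$$
uniformly in $k$ as $\ell\to\infty$.

A term bounded by $m$ on $G_k^+$ satisfies the inequality in (C2) with constant $2m/\rho_k$. This follows from the Schwarz lemma when $|z-h|_\infty<\rho_k$ and is trivial otherwise.

*The initial set.* Let $G_0$ be defined by the conditions
$$\sigma|\xi_i|\le\Omega/8,\qquad|\delta\cdot h-j/2|\ge\theta_0 .$$
They are imposed for every $i$, every nonzero $\delta\in\{0,\pm1\}^\Lambda$ supported on $2L_0$ consecutive sites, and every integer $|j|\le2L_0$.

At most $K$ conditions involve any given site. Given all other fields, each of these fails with probability at most $K\theta_0$. Revealing the fields from left to right gives
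$$\mathbb P(G_0)\ge(1-K\theta_0)^\ell\ge e^{-2K\ell\theta_0}. \tag{C3}$$
Similarly, fix all but $r\le2R$ fields. The conditions involving those $r$ fields hold with probability at least $1/2$. Their joint density, given $G_0$ and the other fields, is therefore at most $2\sigma^{-r}$.

*The first two rotations.* Let $\mu=\frac1{16}\ln\Omega$ and $Y=0$, so that only $f_{00}$ occurs in $\mathcal R$. On $G_0^+$, the denominators of $T$ have modulus at least $\Omega/2$. For $A=\mathcal RT$ we get $\|T\|_\mu\le K\Omega^{1/4}$ and $\|A\|_\mu\le K\Omega^{-3/4}$.

Use (A2) with $V=W=T$. The terms of order zero in $A$ cancel. By (A1), the result is $D_0+V$, where $V$ has weights at least $8$ and $\|V\|_{\mu-1}\le K\Omega^{-1/2}$.

Next apply the step of Appendix A with $L=8$ and $L'=L_0$. At most $K$ diagrams contain any site. Each has at most $L_0$ denominators, all of modulus at least $\theta_0/2$. Hence $\|A\|_{\mu-1}$, $\|W\|_{\mu-1}$ and $\|F\|_{\mu-2}$ are at most $K\Omega^{-1/2}\theta_0^{-L_0}=K\Omega^{-3/8}$. This establishes the hypothesis for $k=0$, with $\varepsilon\le K\Omega^{-1/4}$.

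*Nonresonance.* Assume the hypothesis at stage $k$, and write $L,\mu,\nu$ for $L_k,\mu_k,\nu_k$. Consider the step with $L'=RL$. Let $G_{k+1}$ consist of those $h\in G_k$ for which
$$\prod_{v\in I}\theta_v(h)\ge e^{-\nu w} \tag{C4}$$
for every diagram of $A$ or $W$, of weight $w$, and every independent set $I$ of its divisions.

If (C4) fails, there are $r\le2R$ denominators with independent flip vectors, all of modulus less than one, whose product has modulus less than $e^{-\nu w}$. Fix such a family. Choose $r$ sites on which the flip vectors form an invertible matrix, and freeze the other fields. This matrix has entries $0,\pm1$, so its inverse has maximum-row-sum norm at most $r!$.

Only terms of $Y$ containing a chosen site vary. By (C2), each $\phi$ in (A3) is Lipschitz on this slice of $G_k$ with constant $2r\varepsilon$. For large $\ell$, the map from the $r$ fields to the $r$ denominators is therefore injective on the slice, and its inverse has Lipschitz constant at most $2\,r!$.

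Since $\int_{-1}^1|y|^{-1/2}dy=4$, the forbidden set of denominators has volume at most $4^re^{-\nu w/2}$. With the density bound above, the family is resonant with probability at most $Ke^{-\nu w/2}\le K\ell^{-2}e^{-4w}$, given $G_0$. Each diagram contains at most $K$ families. Thus
$$\mathbb P(G_k\setminus G_{k+1}\mid G_0)\le\frac K\ell\sum_{w\ge L_k}(5e^{-4})^w .$$
The sum over $k$ is less than $1/2$. By (C3), $\mathbb P(G_{k_*})\ge\exp(-\ell^{1-c})$ with $c=a/(9L_0)$.

*Bounds on the step.* Let $h\in G_{k+1}$ and $|z-h|_\infty<\rho_{k+1}$. A diagram flips fewer than $2RL$ sites. By (A3) and (C2), each denominator changes by at most $4RL\rho_{k+1}\le\frac12e^{-4R\nu L}$ between $h$ and $z$. Applying (C4) to single divisions gives $\theta_v(z)\ge\theta_v(h)/2$.

There are at most $w/L$ divisions, and $(14\cdot8)^{w/L}\le e^w$. So (A6) bounds each coefficient at $z$ by
$$e^{-(\mu-1)w}\prod_v\theta_v(h)^{-3}.$$
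Put $\mu'=\mu-36\nu-4$. There are two cases.

- If the diagram is not crowded, (B1) and (C4) bound the product by $e^{36\nu w}$.
- If it is crowded, we bound each of its at most $2R$ factors separately by (C4), obtaining $e^{24R^2\nu L}$. In the starred norm a crowded diagram gains a factor $e^{-\mu'L/2}$, which compensates by (C1).

In both cases the diagram contributes at most $e^{-3w}$ to the norm $\|\cdot\|^*_{\mu'}$. Therefore
$$\|A\|^*_{\mu'},\ \|W\|^*_{\mu'}\le\sum_{w\ge L}(5e^{-3})^w\le2e^{-L}.$$
Also $\|V\|^*_{\mu'}\le e^{-L}$. Equations (A1) and (A2) now give $\|F\|^*_{\mu_{k+1}}\le6e^{-L}$.

After relabelling, the new $V$ has norm at most one. The norm of $Y$ increases by at most $6e^{-L_k}$, so it stays below one. All terms of $F$ had weight at least $L$. Hence $\varepsilon$ increases by at most
$$2e^{-\mu_{k+1}L_k/2}/\rho_{k+1}\le2e^{-\mu_{k+1}L_k/4},$$
by (C1). The sum of these increments tends to zero as $\ell\to\infty$. This closes the induction.

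*The barrier.* Let $h\in G_{k_*}$, and let $U$ be the product of all the rotations. Write
$$H=H_{\rm left}+B_-+H_\Lambda+B_++H_{\rm right}.$$
Here $B_-=\mathbf S_0\cdot\mathbf S_1+T_1$ and $B_+=\mathbf S_\ell\cdot\mathbf S_{\ell+1}+T_{\ell-1}$. The operators $H_{\rm left}$ and $H_{\rm right}$ act outside $\Lambda$ and commute with $U$.

Give $B_\pm$ weight $3$, and carry them through the same rotations and relabellings. Their initial norms are at most $\ell$. By (A1), each of the $k_*+2$ rotations at most doubles them. Thus $\|UB_\pm U^\dagger\|_{\mu_{k_*}}\le\ell^2$. Every interval in $UB_-U^\dagger$ contains the site $0$, and every interval in $UB_+U^\dagger$ contains $\ell+1$.

Let $E$ consist of the final $V$ and all terms of $Y$ and $UB_\pm U^\dagger$ with $|X|>\ell/3$. By (C1),
$$\|E\|\le4\ell^2e^{-\mu_{k_*}\ell/3}\le e^{-\ell}.$$

Let $H_-$ consist of $H_{\rm left}$, the remaining terms of $UB_-U^\dagger$, and the remaining terms of $D_0+Y$ that meet $[0,\ell/3]$. Put everything else in $H_+$.

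The remaining terms of $UB_-U^\dagger$ lie in $[0,\ell/3]$, and those of $UB_+U^\dagger$ lie to the right of $2\ell/3$. No remaining diagonal term meets both regions. Hence $H_-$ and $H_+$ overlap only through diagonal terms, and they commute. Every term conserves magnetization, and no off-diagonal term of $H_\pm$ crosses the midpoint, so both commute with $Q$. This is (6). ∎

## References

[1] I. V. Gornyi, A. D. Mirlin and D. G. Polyakov, Phys. Rev. Lett. **95**, 206603 (2005); D. M. Basko, I. L. Aleiner and B. L. Altshuler, Ann. Phys. **321**, 1126 (2006).

[2] M. Žnidarič, A. Scardicchio and V. K. Varma, Phys. Rev. Lett. **117**, 040601 (2016).

[3] K. Agarwal, S. Gopalakrishnan, M. Knap, M. Müller and E. Demler, Phys. Rev. Lett. **114**, 160401 (2015).

[4] A. Samanta, A. Chakraborty and R. Sensarma, Phys. Rev. B **106**, L060201 (2022); arXiv:2111.11455.

[5] T. Orito, Y. Kuno and I. Ichinose, arXiv:2002.12575.

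[6] Z. D. Shi, V. Khemani, R. Vasseur and S. Gopalakrishnan, arXiv:2204.06017.

[7] J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016).

[8] W. De Roeck, A. Hannani and F. Huveneers, arXiv:2612.37679.

[9] D. S. Borgnia *et al.*, arXiv:2612.43760.

[10] W. De Roeck, L. Giacomin, F. Huveneers and O. Prośniak, arXiv:2408.04338.

[11] C. L. Baldwin, A. Ehrenberg, A. Y. Guo and A. V. Gorshkov, arXiv:2208.05509; C. L. Baldwin, arXiv:2409.17242.

[12] H. Rieger and F. Iglói, Phys. Rev. Lett. **83**, 3741 (1999); A. K. Ibrahim, H. Barghathi and T. Vojta, Phys. Rev. E **90**, 042132 (2014).

[13] D. Abanin, W. De Roeck, W. W. Ho and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).
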